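\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{The Kobayashi quotient of affinely homogeneous domains}
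\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quotient of a homogeneous complex manifold by the zero set of its Kobayashi pseudo-distance.
Let $D=\{\im w-H(z,z)\in\Omega\}$ be an affinely homogeneous domain of Siegel type, where $\Omega$ need not be convex and $H$ may be indefinite.
We prove that the quotient of $D$ is biholomorphic to a homogeneous bounded domain and that the quotient map is complex linear.
The main step solves the real counterpart of the problem: on every affinely homogeneous domain in $\RR^n$, Kobayashi's projective pseudo-distance is the Hilbert pseudo-distance of the convex hull.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold.
We call $X$ homogeneous if a real Lie group acts on it transitively by biholomorphisms.
In this paper, we determine where the Kobayashi pseudo-distance vanishes for a large class of non-hyperbolic homogeneous domains, including all tubes over affinely homogeneous domains.

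The \emph{Kobayashi pseudo-distance} $d_X$ is the largest pseudo-distance for which holomorphic maps from the Poincar\'e disc to $X$ do not increase distances.
Identifying points at distance zero gives a metric space, the \emph{Kobayashi quotient} of $X$ (see \cite{Ko76, BKLV}).
Kobayashi conjectured, and Nakajima \cite{Nak} proved, that a homogeneous $X$ on which $d_X$ is a distance is biholomorphic to a homogeneous bounded domain.
The degenerate case leads to the following question.

\begin{problem}\label{problem}
Is the Kobayashi quotient of a homogeneous complex manifold a homogeneous bounded domain, with holomorphic quotient map?
\end{problem}

This quotient was studied by Gilligan \cite{Gil} and Winkelmann \cite{Win}.
In \cite{Gil} it is given an invariant complex structure under an additional technical assumption, and it is identified with a bounded domain when, moreover, the fibers are compact.
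We do not use these results.
One difficulty is that the directions of entire curves need not form an integrable distribution. By Chow's theorem \cite{Chow}, chains of such curves can then fill out real submanifolds which are not complex.
Local homogeneity is certainly not enough. The fundamental group of an Inoue surface of type $S_M$ acts on the upper half-plane with a dense group of real translations, and the Kobayashi quotient of the surface is a circle.

We answer Problem \ref{problem} for the following domains.

\begin{definition}\label{def:siegel}
Let $\Omega\subset\RR^n$ be a domain and $H\colon\CC^m\times\CC^m\to\CC^n$ a Hermitian map, so that $H(z,z)\in\RR^n$. We call
$$
D=\{(z,w)\in\CC^m\times\CC^n:\ \im w-H(z,z)\in\Omega\}
$$
a domain of Siegel type.
It is affinely homogeneous if $\Omega$ is an orbit of a connected Lie group of pairs $(A,g)\in GL_m(\CC)\times\Aff(\RR^n)$ such that
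\begin{equation}\label{pairs}
H(Az,Az)=g_0H(z,z),
\end{equation}
where $g_0$ is the linear part of $g$.
\end{definition}

No convexity or positivity is required, and $m=0$ gives the tube domains.
Every homogeneous bounded domain has such a realization \cite{VGP}.
Non-convex examples appear in \cite{EEI, EI, EMS}.

\begin{thm}\label{thm:complex}
Let $D$ be an affinely homogeneous domain of Siegel type and $\widehat D$ its convex hull.
Let $\Lambda$ be the largest complex subspace with $\widehat D+\Lambda=\widehat D$. Then
$$
d_D(p,p')=0\quad\Longleftrightarrow\quad p-p'\in\Lambda .
$$
The projection maps $D$ onto $\widehat D/\Lambda$, which is biholomorphic to a homogeneous bounded domain.
\end{thm}

The transitive group is not assumed to be solvable or reductive, and $D$ is not assumed to be pseudoconvex.
We do not settle Problem \ref{problem} for all homogeneous complex manifolds; see Remark \ref{rem:general}.

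Theorem \ref{thm:complex} comes from a real statement.
The Hilbert distance of an interval $(a,b)\subset\RR$ has density $\frac12\big(\frac1{t-a}+\frac1{b-t}\big)$.
For a domain $\Omega\subset\RR^n$, the \emph{projective pseudo-distance} $p_\Omega$ of Kobayashi \cite{Ko77} is the largest pseudo-distance which is at most the Hilbert distance on every open interval of a line contained in $\Omega$.
For a convex domain $C$ it is the Hilbert pseudo-distance $h_C$.
This is pulled back from a distance on $C/L$, where $L$ is the \emph{lineality space} of $C$, the largest subspace with $C+L=C$.

\begin{thm}\label{thm:real}
Let $\Omega\subset\RR^n$ be an open orbit of a connected Lie group of affine maps.
Let $C$ be its convex hull and $L$ the lineality space of $C$.
Then $\Omega$ projects onto $C/L$, and $p_\Omega=h_C$ on $\Omega\times\Omega$.
\end{thm}

When $p_\Omega$ is a distance, the convexity of $\Omega$ goes back to \cite{Ko77}.
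In the degenerate case one has to find long segments inside a non-convex domain.
We obtain them by moving the points where a complexified line leaves the open orbit.
The tool is the meromorphic dependence of the Birkhoff factorization on a parameter, which we borrow from the theory of isomonodromic deformations \cite{Mal}.

The paper is arranged as follows.
Section \ref{sec:lines} attaches a Riemannian quotient to an invariant pseudo-distance and introduces the roots of a line.
In Section \ref{sec:deform} we deform lines.
Section \ref{sec:examples} gives examples, and Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:complex} and \ref{thm:real}.

We write $M=\RR^n$ and regard $\Aff(M)$ as a subgroup of $GL_{n+1}(\RR)$, acting on an affine hyperplane.
Boldface letters denote complex algebraic groups, and $\Delta$ is the unit disc.
A holomorphic map $f$ is called real if $f(\bar t)=\overline{f(t)}$.

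\section{Invariant pseudo-distances and lines}\label{sec:lines}

\subsection{The Riemannian quotient}
The first lemma is a simple case of the theory of homogeneous inner metrics (cf. \cite{Ber}).

\begin{lem}\label{lem:quotient}
Let a connected Lie group $G$ act transitively on a manifold $X$, and let $\delta$ be an invariant, locally Lipschitz pseudo-distance.
Then the quotient $Y$ of $X$ by the relation $\delta=0$ is a $G$-homogeneous manifold.
It has an invariant Riemannian metric such that the projection $\pi$ satisfies
$$
|d\pi(x'(0))|\leq\limsup_{t\to0}\delta(x(0),x(t))/|t|
$$
for every smooth curve $x(t)$ in $X$.
\end{lem}

\begin{proof}
Fix $o\in X$. Then $Y=G/I$, where $I=\{g:\delta(o,go)=0\}$ is a closed subgroup.
By subadditivity in $t$,
$$
\nu(\xi):=\sup_{t\neq0}\frac{\delta(o,e^{t\xi}o)}{|t|}=\lim_{t\to0}\frac{\delta(o,e^{t\xi}o)}{|t|}<\infty
\qquad(\xi\in\mathfrak g).
$$
The Trotter product formula shows that $\nu$ is a seminorm.
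It is $\Ad I$-invariant and its kernel is the Lie algebra $\mathfrak i$ of $I$.
So $I$ acts on $\mathfrak g/\mathfrak i$ through a relatively compact group, and there is an invariant Euclidean norm not exceeding $\nu$.
A smooth curve through $o$ agrees with some $e^{t\xi}o$ up to $O(t^2)$, which gives the inequality.
\end{proof}

Let a connected Lie group $S$ act transitively by isometries on a Riemannian manifold $Y$.
Let $\fk\subset\fs$ be the ideal acting trivially.
We view $\fl=\fs/\fk$ as an algebra of Killing fields and write $[\xi]\in\fl$ for the class of $\xi\in\fs$.
A Killing field is determined by its value and covariant derivative at a point, so an isotropy group preserves an inner product on $\fl$.
We shall use three standard facts.
\begin{enumerate}
\item[(K1)] If $g_jp$ stays bounded for some $p\in Y$, then $\Ad g_j^{\pm1}$ stay bounded in $GL(\fl)$.
\item[(K2)] A non-zero central element of $\fl$ has no zeros on $Y$.
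\item[(K3)] An $\ad$-nilpotent element of $\fl$ with a zero on $Y$ is $0$.
\end{enumerate}

\subsection{Roots of a line}\label{sec:setting}
In the rest of this section, in Section \ref{sec:deform} and in Section \ref{sec:hull}, the setting is the following.
The group $\bS\subset\Aff(M^\CC)$ is a connected algebraic group defined over $\RR$.
The identity component $S$ of its group of real points has an open orbit $\Omega\subset M$.
Finally, $\pi\colon\Omega\to Y$ is an $S$-equivariant map onto a Riemannian manifold on which $S$ acts by isometries.
We say that $\pi$ is \emph{admissible} if there is a constant $c$ such that
\begin{equation}\label{admissible}
y+tv\in\Omega\ \text{ for all } t\in(-r,r)\quad\Longrightarrow\quad|d\pi_y(v)|\leq c/r .
\end{equation}

Let $\cO\subset M^\CC$ be the open $\bS$-orbit. It is Zariski open, and $\Omega$ is a connected component of $\cO\cap M$.
By a \emph{line} we mean a map $\ell(t)=y+tv$, $t\in\CC$, with $y\in\Omega$ and $v\in M$.
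Its \emph{roots} are the finitely many $t\in\CC$ with $\ell(t)\notin\cO$.
Let $J(\ell)$ be the largest real interval around $0$ without roots. Then $\ell(J(\ell))\subset\Omega$.

Let $\bH$ be the stabilizer of $y$ in $\bS$, with Lie algebra $\fh^\CC$.
The pull-back of the metric of $Y$ extends to an invariant holomorphic quadratic form on the finite covering $\bS/\bH^0$ of $\cO$.
Hence the squared speed
$$
q_\ell(t)=|(\pi\circ\ell)'(t)|^2,\qquad t\in J(\ell),
$$
continues analytically along every path which avoids the roots.
The continuation depends real analytically on $\ell$.

\begin{definition}
A point $t_1\in\RR$ is removable for $\ell$ if there is a real meromorphic germ $\xi(t)\in\fs^\CC$ at $t_1$ such that $\xi(t)\ell(t)=v$ and $[\xi(t)]$ is holomorphic at $t_1$.
We denote by $(\alpha(\ell),\beta(\ell))$ the largest interval around $0$ consisting of removable points.
\end{definition}

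Real points which are not roots are removable.
Let $\mathcal R$ be the ring of real rational functions with finite poles only at the roots.
The map $\xi\mapsto\xi\ell$ from $\fs\otimes\mathcal R$ to $M\otimes\mathcal R$ is onto, and its kernel has a basis $\zeta_1,\dots,\zeta_k$.
Any two local solutions of $\xi\ell=v$ differ by a combination of the $\zeta_i$ with meromorphic coefficients.
Approximating these coefficients to high order by elements of $\mathcal R$, we find
\begin{equation}\label{xi}
\xi\in\fs\otimes\mathcal R,\qquad \xi\ell=v,\qquad [\xi]\text{ holomorphic at every removable point.}
\end{equation}
The multivalued solution of $\Phi'=\xi\Phi$, $\Phi(0)=1$, takes values in $\bS$ and satisfies $\Phi(t)y=\ell(t)$.

\subsection{Removable points and the speed}

\begin{prop}\label{prop:speed}
The function $q_\ell$ extends holomorphically to a neighborhood of $(\alpha(\ell),\beta(\ell))$.
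If $\beta=\beta(\ell)$ is finite, then $q_\ell$ is unbounded on $[0,\beta)$.
\end{prop}

\begin{proof}
Take $\xi$ as in \eqref{xi}.
On $(\alpha,\beta)$ the Killing fields $[\xi(t)]$ generate a path of isometries $\varphi(t)$, in the image of $S$, with $\varphi(0)=\mathrm{id}$.
The curve $p(t)=\varphi(t)\pi(y)$ extends $\pi\circ\ell|_{J(\ell)}$.
The operator $R(t)=\Ad\varphi(t)$ on $\fl$ solves $R'=\ad[\xi]\,R$. So it is holomorphic near $(\alpha,\beta)$, and it coincides with the action of $\Phi(t)$ off the roots.
Let $Q_0$ be the bilinear form on $\fl$ with $Q_0(\eta,\eta)=|\eta(\pi(y))|^2$, and let $Q(t)=R(t)\cdot Q_0$.
Then $|p'|^2=Q([\xi],[\xi])$ is the required extension.

Suppose that $\beta<\infty$ and that $q_\ell$ is bounded on $[0,\beta)$. We show that $\beta$ is removable, which is a contradiction.
The curve $p$ has finite length on $[0,\beta)$, so $R^{\pm1}$ are bounded there by (K1).

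The algebra $\ad[\fh]$ is skew-symmetric for an inner product on $\fl$.
Hence the image of $\bH^0$ in $GL(\fl^\CC)$ is reductive, and it is the stabilizer of a vector $T_0$ in some rational representation $V$.
Put $T(t)=R(t)\cdot T_0$.
Since $\bH^0$ fixes $T_0$ and $Q_0$, and $\bS/\bH^0\to\cO$ is finite, $T$ and $Q$ are algebraic functions of $t$.
Consider the real linear maps
$$
\lambda_t\colon\fl\to V\oplus\fl^*,\qquad
\lambda_t(\eta)=\big((\ad\eta)\cdot T(t),\ Q(t)(\eta,\cdot)\big).
$$
An element of $\ker\lambda_0$ vanishes at $\pi(y)$ and lies in the sum of $[\fh]$ and the center. By (K2), $\ker\lambda_0=[\fh]$.
The map $\lambda_t$ is obtained from $\lambda_0$ by the action of $R(t)$.
Therefore its non-zero singular values are bounded below. Off the roots, its kernel $R(t)[\fh]$ is spanned by the $[\zeta_i(t)]$.

We have $\lambda_t[\xi]=(T',Q([\xi],\cdot))$.
The second component is $O(\sqrt{q_\ell})$.
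The first is $O((\beta-t)^{-1+\epsilon})$ for some $\epsilon>0$, because $T$ is bounded and algebraic.
Let $\eta(t)$ be the element of least norm in $[\xi(t)]+\ker\lambda_t$, for a fixed inner product.
It is semialgebraic in $t$ and is $O((\beta-t)^{-1+\epsilon})$.
So it has a convergent real Puiseux expansion in $\beta-t$ whose exponents exceed $-1$.

Write $\eta=[\xi]+\sum f_i[\zeta_i]$ with real Puiseux series $f_i$, and let $f_i^0$ be the part of $f_i$ with integral exponents.
Then $\xi_1=\xi+\sum f_i^0\zeta_i$ is real meromorphic at $\beta$ and solves $\xi_1\ell=v$.
Its class $[\xi_1]$ is the part of $\eta$ with integral exponents, which is holomorphic. Thus $\beta$ is removable.
\end{proof}

\section{Deformations of lines}\label{sec:deform}

\subsection{Trivializations in families}
We use the following form of the meromorphic dependence of the Birkhoff factorization (cf. \cite{Mal}).

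\begin{lem}\label{lem:birkhoff}
Let $f\colon\mathcal X\to B$ be a proper holomorphic map from a complex space onto a domain $B\subset\CC$, and let $\mathcal E$ be a coherent sheaf on $\mathcal X$.
Suppose that, over $B$ minus at most one point, $f$ is a submersion with fibers $\PP^1$ and $\mathcal E$ is the vector bundle of rank $n+1$ associated with a principal $\bS$-bundle $\mathcal P$.
Suppose also that $\mathcal P$ is trivial on one fiber, and that $\mathcal E$ and $\mathcal P$ are compatibly trivialized on an open set of the form $\Delta\times B$ over $B$.

Then $\mathcal P$ is trivial on $f^{-1}(\sigma)$ for all $\sigma$ outside a discrete subset of $B$.
There is a unique trivialization whose expression $g_\sigma(\tau)\in\bS$ on $\Delta\times\{\sigma\}$ satisfies $g_\sigma(0)=1$.
Near each $\sigma_0\in B$, both $g_\sigma$ and $g_\sigma^{-1}$ have Laurent expansions in $\sigma-\sigma_0$, with finitely many negative powers and coefficients holomorphic on $\Delta$.
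\end{lem}

\begin{proof}
Let $\mathcal P$ be trivial over $\sigma_1$.
The sheaf $f_*\mathcal E$ is coherent by Grauert's theorem \cite{GR}.
Since the trivial bundle on $\PP^1$ has no first cohomology, its sections over $\sigma_1$ extend to nearby fibers.
By Cartan's Theorem A there are $n+1$ global sections of $\mathcal E$ which form a frame over $\sigma_1$.
Let $\Xi_\sigma(\tau)$ be the matrix with these rows on $\Delta\times B$.

The determinant of $\mathcal E$ has degree zero on the smooth fibers.
So the sections form a frame on such a fiber exactly when $\det\Xi_\sigma(0)\neq0$, and this fails only on a discrete set.
Put $g_\sigma=\Xi_\sigma(0)^{-1}\Xi_\sigma$. It has the required expansions.
So does its inverse, since by Hurwitz's theorem the leading coefficient of $\det\Xi_\sigma$ has no zeros.

In the normalized frame, $\mathcal P$ is described by a holomorphic map from $\PP^1$ to the coset space of $\bS$ in $GL_{n+1}(\CC)$.
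For $\sigma$ near $\sigma_1$ this map is close to a constant, hence constant.
So the normalized frame is a trivialization of $\mathcal P$ for these $\sigma$, and by analytic continuation whenever it is defined.
Uniqueness is Liouville's theorem.
\end{proof}

If the data are invariant under complex conjugation, uniqueness shows that the normalized trivialization is real for real $\sigma$.

\subsection{Moving real roots}

\begin{prop}\label{prop:move}
Let $\ell$ be a line and let $\alpha(\ell)<\alpha'<0<\beta'<\beta(\ell)$.
Then there is a line $\tilde\ell$ such that
$$
\tilde\ell(0)=\ell(0),\qquad\tilde\ell([\alpha',\beta'])\subset\Omega,\qquad
\pi\circ\tilde\ell=\pi\circ\ell\ \text{ near }0 .
$$
\end{prop}

\begin{proof}
Let $t_1$ be a removable real root.
Choose $r>0$ so that the disc $|t-t_1|\leq4r$ contains neither $0$ nor another root.
Take $\xi$ as in \eqref{xi}.
For $|s|<r$ and $t$ near the circle $|t-t_1|=2r$, define $\gamma_s(t)\in\bS$ by
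$$
\partial_s\gamma_s(t)=-\xi(t-s)\gamma_s(t),\qquad\gamma_0=1 .
$$
Then $\gamma_s(t)=\Phi(t-s)\Phi(t)^{-1}$ and $\gamma_s(t)\ell(t)=\ell(t-s)$.
Use $\gamma_s$ as a transition function on $\PP^1$.
By Lemma \ref{lem:birkhoff}, for all real $s$ outside a discrete set,
$$
g_+\gamma_s=g_-,\qquad g_-(0)=1,
$$
where $g_+$ and $g_-$ are real holomorphic maps to $\bS$. The first is defined inside the circle, and the second outside it, including at $\infty$.

Define $\tilde\ell(t)=g_+(t)\ell(t-s)$ inside the circle and $\tilde\ell(t)=g_-(t)\ell(t)$ outside.
This is a real entire map of at most linear growth with $\tilde\ell(0)=\ell(0)$, so it is a line.
Its roots are those of $\ell$, except that $t_1$ is replaced by $t_1+s$.
Removability is preserved by translations in $t$ and by real holomorphic $\bS$-valued factors. So removable roots remain removable.

Since $[\xi]$ is holomorphic on the disc $|t-t_1|<4r$, the action of $\gamma_s^{\pm1}$ on $\fl^\CC$ extends holomorphically inside the circle.
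So does the class of $\gamma_s^{-1}\gamma_s'=\Ad(\gamma_s^{-1})\xi(t-s)-\xi(t)$.
The identity
$$
g_-^{-1}g_-'=\Ad(\gamma_s^{-1})(g_+^{-1}g_+')+\gamma_s^{-1}\gamma_s'
$$
now shows that $[g_-^{-1}dg_-]$ extends to a holomorphic $1$-form on $\PP^1$. Hence it is zero.
Thus $g_-(t)$ acts trivially on $Y$ for real $t$ near $0$, and $\pi\circ\tilde\ell=\pi\circ\ell$ there.

The radius $r$ depends only on the positions of the roots.
So finitely many such steps carry a removable root along any compact real interval which avoids $0$ and the other roots.
Move the roots in $(0,\beta']$ slightly past $\beta'$, beginning with the largest, and treat $[\alpha',0)$ in the same way.
The resulting line has no roots in $[\alpha',\beta']$, so it maps this interval into $\Omega$.
\end{proof}

\subsection{Non-real roots}
Admissibility enters through the next proposition.

\begin{prop}\label{prop:slit}
Suppose that $\pi$ is admissible.
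Then for every line $\ell$, the function $q_\ell$ extends holomorphically to $(\CC\setminus\RR)\cup(\alpha(\ell),\beta(\ell))$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:speed} it suffices to extend $q_\ell$ to the simply connected domain $(\CC\setminus\RR)\cup J(\ell)$.
This domain is exhausted by sets $U=\psi(\Delta)$ with the following properties: $\psi$ is real and univalent near $\overline\Delta$, $\psi(0)=0$, $\psi([-1,1])\subset J(\ell)$, and $\partial U$ contains no root.
Fix such a $U$ and put $\ell_0=\ell\circ\psi$.
We extend $q_\ell$ to $U$ by inserting a long cylinder along $\partial U$.

\smallskip
\emph{Step 1. A frame along $\partial U$.}
Solving $\Phi'=\xi\Phi$ along $[0,\psi(1)]$ and then along $\partial U$, we obtain a real analytic map $F_0\colon\RR\to\bS$ with
$$
F_0(\theta)y=\ell_0(e^{i\theta}),\qquad
F_0(-\theta)=\overline{F_0(\theta)},\qquad
F_0(\theta+2\pi)=F_0(\theta)h_0,
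$$
where $h_0\in\bH$.
The last two identities give $\bar h_0=h_0^{-1}$.
Regard $\bH$ as a real algebraic group and let $Z$ be the Zariski closure of the cyclic group generated by $h_0$.
Then $Z$ is abelian with finitely many components, and $\bar x=x^{-1}$ on $Z$.
Choose $N\geq1$ with $h_0^N\in Z^0$, and $\mu$ in the Lie algebra of $Z$ with $e^{2\pi N\mu}=h_0^{-N}$.
Then $F_0(\theta)e^{\theta\mu}$ satisfies the same three identities with $h=h_0e^{2\pi\mu}$ in place of $h_0$, and $h^N=1$.

Put $\varepsilon=e^{2\pi i/N}$ and $\vartheta=e^{i\theta/N}$.
We have found a real holomorphic $\bS$-valued map $F(\vartheta)$ near the unit circle such that
$$
F(\vartheta)y=\ell_0(\vartheta^N),\qquad F(\varepsilon\vartheta)=F(\vartheta)h .
$$

\smallskip
\emph{Step 2. A family of bundles.}
For $0<|\sigma|<1$ put $s=\sigma^N$.
Let $X_\sigma$ be the sphere obtained from the disc $|\tau|\leq1/|s|$ and from $\PP^1\setminus U$ by the boundary identification $t=\psi(s\tau)$.
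Consider the $\bS$-bundle on $X_\sigma$ whose trivializations are the triples of holomorphic $\bS$-valued maps
$$
g_+(\tau)\ \ (|\tau|\leq1),\qquad
\Psi(\vartheta)\ \ (1\leq|\vartheta|\leq1/|\sigma|),\qquad
g_-(t)\ \ (t\in\PP^1\setminus U)
$$
satisfying $\Psi(\varepsilon\vartheta)=\Psi(\vartheta)h$ and
\begin{equation}\label{gluing}
\begin{aligned}
\Psi(\vartheta)&=g_+(\vartheta^N)F(\vartheta)&&\text{for }|\vartheta|=1,\\
\Psi(\vartheta)&=g_-(\psi(s\vartheta^N))F(\sigma\vartheta)&&\text{for }|\sigma\vartheta|=1 .
\end{aligned}
\end{equation}
Here $\tau=\vartheta^N$.
The sections of the associated vector bundle are the triples of row vectors satisfying the same equations.

For $\sigma$ near $1$ we can eliminate $\Psi$.
The bundle is then given by the single transition function $F(\sigma\vartheta)F(\vartheta)^{-1}$.
So the family extends to a neighborhood of $\sigma=1$, where the bundle is trivial.

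It also extends over $\sigma=0$.
Put $x=1/\vartheta$ and $x'=\sigma\vartheta$.
The middle pieces of the $X_\sigma$ are the level sets $xx'=\sigma$ in the quotient of the bidisc by $(x,x')\mapsto(\varepsilon^{-1}x,\varepsilon x')$.
Adding the level set $\sigma=0$ gives a proper family with a nodal central fiber.
The row vectors $\Psi$ on the bidisc with $\Psi(\varepsilon^{-1}x,\varepsilon x')=\Psi(x,x')h$ form a coherent sheaf on the quotient.
The gluing maps $F(1/x)$ and $F(x')$ in \eqref{gluing} do not involve $\sigma$.

Thus Lemma \ref{lem:birkhoff} applies, with $B$ the union of $\Delta$ and a small disc around $1$.
For all small $\sigma>0$ we get a real solution of \eqref{gluing} with $g_+(0)=1$.
Write $g_\sigma=g_+$. Then $g_\sigma^{\pm1}$ have Laurent expansions at $\sigma=0$ with coefficients holomorphic on $\Delta$.

\smallskip
\emph{Step 3. The new lines are slow.}
Let $\sigma>0$ be small.
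Since $hy=y$, the maps $g_+\ell_0$, $\Psi y$ and $g_-\ell$ glue to a real meromorphic map $\ell_\sigma$ on $X_\sigma$.
Its only possible pole is a simple one at $t=\infty$.
Let $u\colon X_\sigma\to\PP^1$ be a real isomorphism sending $t=\infty$ to $\infty$ and $\tau=0$ to $0$.
Then $\ell_\sigma=y+u\,v_\sigma$ with $v_\sigma\in M$.

On the real interval $|\tau|<1/s$ the map $\ell_\sigma$ takes values in $\cO\cap M$, and therefore in $\Omega$.
The function $u$ is univalent on the disc $|\tau|<1/s$, and it is real only at real points.
Koebe's one-quarter theorem and \eqref{admissible} give
\begin{equation}\label{slow}
\Big|\frac{d}{d\tau}\,\pi\big(g_\sigma(\tau)\ell_0(\tau)\big)\Big|\leq\frac{4cs}{1-s},\qquad-1<\tau<1 .
\end{equation}

\smallskip
\emph{Step 4. The limit $\sigma\to0$.}
For $-1<\tau<1$ we have $g_\sigma(\tau)\in S$.
By \eqref{slow} and (K1), the operators $\Ad g_\sigma(\tau)^{\pm1}$ on $\fl$ stay bounded as $\sigma\to0^+$.
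The negative coefficients of their Laurent expansions therefore vanish on $(-1,1)$, and hence on $\Delta$.
Put $A_\sigma=[g_\sigma^{-1}g_\sigma']$, the derivative being taken in $\tau$.
It follows that $\ad A_\sigma$ is holomorphic at $\sigma=0$.
If $A_\sigma$ had a pole there, its leading coefficient would be central, and real on $(-1,1)$.

On the other hand, with $p=\pi\circ\ell_0$, inequality \eqref{slow} says that
$$
\big|A_\sigma(\tau)(p(\tau))+p'(\tau)\big|\longrightarrow0\qquad(-1<\tau<1).
$$
By (K2) there is no pole.
So $A_\sigma$ converges to a holomorphic map $A_0\colon\Delta\to\fl^\CC$, and $p'=-A_0(p)$ on $(-1,1)$.
Let $R$ be the holomorphic solution on $\Delta$ of $R'=-(\ad A_0)R$, $R(0)=1$.
As in the proof of Proposition \ref{prop:speed},
$$
q_\ell(\psi(\tau))\,\psi'(\tau)^2=|p'(\tau)|^2=Q_0(R^{-1}A_0,R^{-1}A_0)
$$
on $(-1,1)$. The right side is holomorphic on $\Delta$, so $q_\ell$ extends to $U$.
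\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Tube domains}
The first example shows why a local study of the boundary does not reach all the relevant hypersurfaces.

\begin{example}\rm
For $k\geq2$ let $\Omega$ be the set of triples $(a,b,Z)$, with $a,b\in\RR^k$ and $Z$ a real symmetric matrix, such that $a\neq0$ and
$$
\Sigma=Z+ab^t+ba^t
$$
is positive definite.
It is homogeneous under the group generated by $GL_k^+(\RR)$, the maps $(a,b)\mapsto(\lambda a,\lambda^{-1}b)$ for $\lambda>0$, and the maps $(b,Z)\mapsto(b+e,Z-ae^t-ea^t)$.
This group is neither solvable nor reductive.
The invariant hypersurface $a^t\operatorname{adj}(\Sigma)a=0$ meets $\overline\Omega$ only where $a=0$ or $\det\Sigma=0$.

The origin is the average of the points $(\pm e_j,\pm\frac k2e_j,I-ke_je_j^t)\in\Omega$, where $e_1,\dots,e_k$ is the standard basis.
Since $\Omega$ is invariant under $(a,b,Z)\mapsto(\lambda a,\lambda b,\lambda^2Z)$, its convex hull is the whole space.
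So $p_\Omega$ and the Kobayashi pseudo-distance of the tube over $\Omega$ vanish identically.
\end{example}

\subsection{An indefinite Hermitian form}
The vanishing in Theorem \ref{thm:complex} cannot always be detected inside a single fiber.

\begin{example}\rm
The domain
$$
D=\{(z,w)\in\CC^2\times\CC^2:\ \im w_1>\re(z_1\bar z_2),\ \im w_2>|z_1|^2\}
$$
is affinely homogeneous.
Averaging points with $z=(z_1\pm\epsilon,z_2\mp T)$ for small $\epsilon$ and large $T$ shows that $\widehat D=\{\im w_2>|z_1|^2\}$.
So the Kobayashi quotient is the two-dimensional ball.
Each fiber is biholomorphic to $\CC\times\Delta$. Its own Kobayashi pseudo-distance is not zero, although $d_D$ vanishes on it.
\end{example}

\section{The Kobayashi quotient}\label{sec:proofs}

\subsection{The convex hull}\label{sec:hull}
We return to the setting of Section \ref{sec:setting}.
Let $C$ be the convex hull of $\Omega$ and $L$ its lineality space.

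\begin{prop}\label{prop:hull}
Suppose that $\pi$ is admissible.
If $\ell$ is a line, $t\in\RR$ and $\ell(t)\in C$, then $\alpha(\ell)<t<\beta(\ell)$.
\end{prop}

\begin{proof}
For $(y,x)\in\Omega\times(\cO\cap M)$ put $\ell_{y,x}(t)=y+t(x-y)$.
Let $\mathcal G$ be the interior of the set of pairs with $\beta(\ell_{y,x})>1$.
We claim that $\mathcal G$ is closed in $\Omega\times(\cO\cap M)$.

Let $(y_*,x_*)$ be a limit point of $\mathcal G$.
Choose a small $\epsilon>0$ so that the interval $[-\epsilon,0]$ and the circle $\Gamma$ with diameter $[-\epsilon,1]$ contain no root of $\ell_{y_*,x_*}$.
The same then holds for all pairs in a connected neighborhood $W$.
For $\ell=\ell_{y,x}$ with $(y,x)\in W$, continue $q_\ell$ from $0$ to $-\epsilon$ and then around $\Gamma$.

If $(y,x)\in W\cap\mathcal G$, then by Proposition \ref{prop:slit} this continuation is single-valued and its negative Laurent coefficients vanish.
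These conditions are real analytic in $(y,x)$ and hold on a non-empty open set, so they hold on $W$.
Thus, for every pair in $W$, the function $q_\ell$ extends holomorphically to the closed disc bounded by $\Gamma$.
Proposition \ref{prop:speed} gives $\beta(\ell)>1$. Hence $W\subset\mathcal G$, and the claim follows.

Consequently $\mathcal G=\Omega\times E$, where $E$ is a union of components of $\cO\cap M$.
Short segments show that $\Omega\subset E$.
If $(y,x)\in\mathcal G$, $0<t\leq1$ and $x'=\ell_{y,x}(t)\in\cO$, then $(y,x')\in\mathcal G$.
Since a line has only finitely many roots, $\overline E$ is star-shaped with respect to every point of $\Omega$.
The set of points with respect to which a set is star-shaped is convex.
Therefore $C\subset\overline E$, and $C\cap\cO\subset E$.

Now let $\ell(t)\in C$ with $t>0$.
As $C$ is open, there is $t'>t$ with $\ell(t')\in C\cap\cO$. Hence $\beta(\ell)>t'$.
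For $t<0$ reverse the direction of $\ell$.
\end{proof}

\begin{cor}\label{cor:main}
The projection $\pr\colon\Omega\to C/L$ is onto and has connected fibers.
If $\pi$ is admissible, then $d\pi$ vanishes on $L$, and $\pi$ is constant on these fibers.
\end{cor}

\begin{proof}
The group $S$ preserves the Hilbert distance of $C/L$.
Its open orbit $\pr(\Omega)$ contains a ball of fixed radius around each of its points.
So this orbit is closed and equals $C/L$.
Thus $\pr$ is a homogeneous fiber bundle with connected total space and contractible base, and its fibers are connected.

Let $y\in\Omega$, $v\in L$ and $\ell(t)=y+tv$.
By Proposition \ref{prop:hull}, every real point is removable for $\ell$.
For any $r>0$, Proposition \ref{prop:move} gives a line $y+t\tilde v$ which maps $[-r,r]$ into $\Omega$ and has $d\pi_y(\tilde v)=d\pi_y(v)$.
By \eqref{admissible}, $|d\pi_y(v)|\leq c/r$.
Let $r\to\infty$.
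\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
Let $\fs_1$ be the Lie algebra of the given transitive group.
The domain $\Omega$ is a component of the set where the vector fields of $\fs_1$ span $M$.
So it is preserved by the identity component $S$ of the normalizer of $\fs_1$ in $\Aff(M)$.
This normalizer is algebraic, and $S$ is transitive on $\Omega$.

The pseudo-distance $p_\Omega$ is invariant and locally Lipschitz.
By Lemma \ref{lem:quotient} and the definition of $p_\Omega$, its quotient map $\pi\colon\Omega\to Y$ is admissible.
By Corollary \ref{cor:main}, $p_\Omega$ vanishes on the fibers of $\pr$.
Since $p_\Omega\geq h_C$, we may identify $\pi$ with $\pr$.

Let $y,y'\in\Omega$ and $\ell(t)=y+t(y'-y)$.
Take $\alpha'<0$ and $\beta'>1$ with $\ell([\alpha',\beta'])\subset C$.
Propositions \ref{prop:hull} and \ref{prop:move} give a line $\tilde\ell$ with $\tilde\ell(0)=y$ and $\tilde\ell([\alpha',\beta'])\subset\Omega$, such that $\pr\circ\tilde\ell=\pr\circ\ell$ near $0$.
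Both sides are affine in $t$, so they agree everywhere.
Hence $p_\Omega(y,y')=p_\Omega(y,\tilde\ell(1))$, and this is at most the Hilbert distance between $0$ and $1$ in $(\alpha',\beta')$.
Letting this interval exhaust $\RR\cap\ell^{-1}(C)$, we get $p_\Omega\leq h_C$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:complex}}
The pairs satisfying \eqref{pairs} form a real algebraic group.
Passing to a normalizer in this group as above, we may assume that the transitive group $S_0$ of Definition \ref{def:siegel} is the identity component of an algebraic group.
Let $G$ be generated by the maps
$$
(z,w)\mapsto(Az,\ g_0w+ig(0)),\qquad(A,g)\in S_0,
$$
and by the nilpotent normal subgroup of the maps
\begin{equation}\label{heis}
(z,w)\mapsto(z+e,\ w+x+2iH(z,e)+iH(e,e)),\qquad e\in\CC^m,\ x\in\RR^n .
\end{equation}
Then $G$ is transitive on $D$.
Apply Lemma \ref{lem:quotient} to $d_D$, and let $\pi_D\colon D\to Y_D$ be the quotient map.
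Every holomorphic disc $f\colon r\Delta\to D$ satisfies
\begin{equation}\label{disc}
|d\pi_D(f'(0))|\leq c_1/r
\end{equation}
with a fixed constant $c_1$.

Consider the real domain
$$
\widetilde\Omega=\{(z,y)\in\CC^m\times\RR^n:\ \rho:=y-H(z,z)\in\Omega\},
$$
which is the quotient of $D$ by the real translations in $w$.
The group $G$ induces on it a transitive group $S=\CC^m\rtimes S_0$ of real affine maps, again the identity component of an algebraic group.
In the coordinates $(z,\rho)$ the factor $\CC^m$ acts by translations in $z$.

We construct an admissible map on $\widetilde\Omega$.
The points $\pi_D(0,i\rho)$, $\rho\in\Omega$, form an $S_0$-orbit $Y_0$, to which we give the induced metric.
By \eqref{heis}, elements $e\in\CC^m$ and $x\in\RR^n$ define $\ad$-nilpotent Killing fields on $Y_D$.
Denote their lengths at $p\in Y_0$ by $|e|_p$ and $|x|_p$.
By (K3), the kernels $N_1\subset\CC^m$ and $N_2\subset\RR^n$ of these seminorms do not depend on $p$. They are $S_0$-invariant real subspaces.
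Hence
$$
|dz|_p^2+|d\rho|_p^2+|dp|^2
$$
is an $S$-invariant Riemannian metric on $(\CC^m/N_1)\times(\RR^n/N_2)\times Y_0$.
Define
$$
\pi(z,y)=\big(z+N_1,\ \rho+N_2,\ \pi_D(0,i\rho)\big),
$$
and let $Y$ be its image, which is an $S$-orbit with the induced metric.
At a point $(0,y)$ we have
\begin{equation}\label{norm}
|d\pi(z_1,y_1)|^2=|d\pi_D(z_1,0)|^2+|d\pi_D(0,y_1)|^2+|d\pi_D(0,iy_1)|^2,
\end{equation}
where $d\pi_D$ is taken at $(0,iy)$.

Suppose that $(tz_1,y+ty_1)\in\widetilde\Omega$ for $-r<t<r$. Put
$$
f_\pm(\zeta)=\Big(\pm\frac{\zeta}{\sqrt2}\,z_1,\ \ iy+\zeta y_1+\frac i2\,\zeta^2H(z_1,z_1)\Big).
$$
With $t=\im\zeta$, along these curves
$$
\im w-H(z,z)=y+ty_1-t^2H(z_1,z_1).
$$
So $f_\pm$ map $r\Delta$ into $D$.
Apply \eqref{disc} to $f_\pm(\zeta)$ and $f_\pm(i\zeta)$, and take sums and differences of the derivatives at $0$.
Each term in \eqref{norm} is then bounded by a constant times $r^{-2}$.
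By homogeneity, $\pi$ is admissible.

Let $\widetilde C$ be the convex hull of $\widetilde\Omega$ and $\widetilde L$ its lineality space.
The rotations $z\mapsto e^{i\theta}z$ preserve $\widetilde\Omega$.
So $\widetilde L=L_1\oplus L_2$, with a complex subspace $L_1\subset\CC^m$ and a real subspace $L_2\subset\RR^n$.
We have $\widehat D=\{(z,w):(z,\im w)\in\widetilde C\}$, and therefore $\Lambda=L_1\oplus L_2^\CC$.
Corollary \ref{cor:main} and \eqref{norm} show that $d\pi_D$ vanishes on $\Lambda$ at the points $(0,iy)$.
The linear parts of the elements of $G$ preserve $\Lambda$, so the same holds on all of $D$.

By Corollary \ref{cor:main}, $\widetilde\Omega$ projects onto $\widetilde C/\widetilde L$.
Hence $D$ projects onto $\widehat D/\Lambda$, and $G$ is transitive on the latter.
Since $\widehat D/\Lambda$ is contractible, the fibers are connected.
Thus $\pi_D$ is constant on them, that is, $d_D(p,p')=0$ whenever $p-p'\in\Lambda$.

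Finally, $\widehat D/\Lambda$ is convex and contains no complex line.
In suitable coordinates it lies in a product of half-planes, so it is biholomorphic to a bounded domain.
It is therefore hyperbolic, and $d_D(p,p')>0$ whenever $p-p'\notin\Lambda$.
\hfill$\Box$

\subsection{Further remarks}

\begin{cor}
On an affinely homogeneous domain of Siegel type $D\subset\CC^{m+n}$, the Kobayashi and Carath\'eodory pseudo-distances have the same zero set.
In particular, the following are equivalent:
\begin{enumerate}
\item $d_D\equiv0$;
\item every bounded holomorphic function on $D$ is constant;
\item the convex hull of $D$ is $\CC^{m+n}$.
\end{enumerate}
\end{cor}

\begin{proof}
The Carath\'eodory pseudo-distance is at most $d_D$, and bounded holomorphic functions separate the points of $\widehat D/\Lambda$.
\end{proof}

\begin{remark}\label{rem:general}\rm
The proof uses two properties of lines.
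They are preserved by the deformations of Section \ref{sec:deform}, and long segments give rise to large holomorphic discs.
We do not know a family of real curves with both properties in an arbitrary homogeneous complex manifold.
For this reason our method leaves Problem \ref{problem} open in general.
\end{remark}

\end{document}
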